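\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincor}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sB}{\mathscr B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Poly}{Poly}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\im}{Im}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\title{Stratified braid groups are framed braid groups}
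\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The monic squarefree polynomials whose critical points have prescribed multiplicities form an equicritical stratum. Salter showed that when there are $p\ge2$ critical points, monodromy maps the fundamental group of the stratum onto a framed braid group. He conjectured that this map is an isomorphism when $p\ge3$. We prove the conjecture by showing that the cover defined by the kernel of the monodromy is homotopy equivalent to an infinite wedge of $(p-1)$-spheres. It also follows that no stratum with $p\ge3$ is aspherical.
\end{abstract}

\maketitle

\section{Introduction}

Fix a partition $\kappa=\{k_1,\dots,k_p\}$ of $n-1$. The \emph{equicritical stratum} $\Poly_n(\C)[\kappa]$ consists of the monic squarefree polynomials of degree $n$ with exactly $p$ critical points, of multiplicities $k_1,\dots,k_p$. Its fundamental group $\sB_n[\kappa]$ is called a \emph{stratified braid group}. A loop of such polynomials braids the roots together with the critical points, and this defines the monodromy
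\[
\rho:\sB_n[\kappa]\to B_{n+p}.
\]
Salter \cite{Sal23} asked what the group $\sB_n[\kappa]$ is, and whether the stratum is a $K(\pi,1)$. In \cite[Theorem A]{Sal24} he proved that for $p\ge2$ the image of $\rho$ is the \emph{framed braid group} $B_\kappa[\psi]$, the stabilizer of the winding number function $\psi$ defined by $df/f$. He conjectured that $\rho$ is injective for $p\ge3$ \cite[Conjecture 1.2]{Sal24}. Huxford and Salter \cite{HS} showed that it is not injective for $p=2$.

Our main result proves the conjecture and answers both questions.

\begin{maintheorem}\label{thm:main}
Let $n\ge3$, and let $\kappa$ be a partition of $n-1$ with $p\ge2$ parts. The cover of $\Poly_n(\C)[\kappa]$ corresponding to $\ker\rho$ has deck group $B_\kappa[\psi]$, and is homotopy equivalent to a wedge of infinitely many spheres of dimension $p-1$. In particular:
\begin{enumerate}
\item If $p\ge3$, then $\rho:\sB_n[\kappa]\to B_\kappa[\psi]$ is an isomorphism.
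\item If $p\ge3$, then $\pi_j(\Poly_n(\C)[\kappa])=0$ for $2\le j\le p-2$, while $\pi_{p-1}$ is free abelian of infinite rank. The stratum is not a $K(\pi,1)$.
\item If $p=2$, then $\ker\rho$ is free of infinite rank.
\end{enumerate}
\end{maintheorem}

\begin{remark}
When $p=1$ the stratum is homotopy equivalent to a circle, whose monodromy is a nontrivial rotation \cite[Remark 1.1]{Sal24}. So among all strata, $\rho$ is injective exactly when $p\ne2$, and the stratum is aspherical exactly when $p\le2$.
\end{remark}

The finite generation of $B_\kappa[\psi]$ proved in \cite{Sal24} improves as follows.

\begin{maincor}\label{cor:finite}
For $p\ge2$, the group $B_\kappa[\psi]$ is of type $F_{p-1}$ and is not of type $FP_{n-1}$. In particular it is finitely presented if $p\ge3$. If all critical points are simple, it is of type $F_{n-2}$ but not $F_{n-1}$.
\end{maincor}

We do not determine the exact finiteness length when $p<n-1$.

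\para{Context: strata of differentials} Modulo affine changes of variable, the map $f\mapsto df/f$ identifies an equicritical stratum with an isoresidual fiber in genus zero. Chen--Mullane--Salter--Tahar \cite{CMST} showed that the residue map is a stratified fibration, and asked when its fibers are $\pi_1$-injective. Remark \ref{rem:isores} deduces injectivity for all nonresonant fibers in genus zero with simple poles and at least three zeros.

For holomorphic differentials with sufficiently many simple zeros, injectivity of the monodromy is a theorem of Salter \cite{Sal25}, proved by algebro-geometric methods. Chen--Huang--Qiu--Yu \cite{CHQY1,CHQY2} found non-aspherical strata in positive genus. As in \cite[Part I]{CHQY2}, our obstruction to asphericity is that the kernel of a map to a free abelian group has infinite-dimensional homology.

\para{Approach} We extend Salter's graph of admissible root markings to a complex $X$ of dimension $p-1$, and show that $X$ is homotopy equivalent to the cover in Theorem \ref{thm:main}. This step is in the tradition of the arc complex models of moduli space \cite{Harer}. Related cell structures on strata appear in \cite{Sal23,CMST}.

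The main work is to prove that $X$ is $(p-2)$-connected. Salter proved that it is connected \cite[Proposition 3.14]{Sal24}; we do not use that result. The key estimate, Proposition \ref{prop:disk}, concerns arcs across a disk whose winding numbers lie in a given interval. Its proof compares such arcs with tethers to the critical points and to the roots, and is modeled on the proof that diagonal subalgebras of bigraded Koszul algebras are Koszul \cite{Blum}. We then use a Morse argument in the style of \cite{BB}, and add the roots one at a time.

\para{Outline} Section \ref{sec:framed} recalls winding numbers. Section \ref{sec:arm} proves that $X$ is highly connected, Section \ref{sec:log} relates $X$ to the stratum, and Section \ref{sec:proof} proves the results above.

\section{Framed braid groups}\label{sec:framed}

Throughout, $n\ge3$ and $p\ge2$.

\subsection{Arcs and winding numbers}
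Choose a basepoint $f_0\in\Poly_n(\C)[\kappa]$. Let $S$ be the Riemann sphere marked at $\infty$, at the roots $z_1,\dots,z_n$, and at the critical points $w_1,\dots,w_p$ of $f_0$. Give each root weight $-1$, and give $w_j$ weight $k_j$. For $Y\subset S$, let $\wt(Y)$ be the total weight of the roots and critical points in $Y$, and let $c(Y)$ be the number of critical points in $Y$. Thus $\wt(S)=-1$ and $c(S)=p$.

An \emph{arc} is an isotopy class of embedded paths from $\infty$ to a root whose interiors avoid the marked points. We represent arcs by geodesics for a complete hyperbolic metric on the complement of the marked points. Arcs are \emph{disjoint} if their interiors are. A \emph{system} is a finite set of pairwise disjoint arcs, and a \emph{root marking} is a system with exactly one arc to each root. Two disjoint arcs to the same root cut $S$ into two open disks, called \emph{lunes}.

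For $f\in\Poly_n(\C)[\kappa]$, the horizontal foliation of $df/f$ is given by $\arg f=\text{const}$. By a \emph{leaf} we mean a nonsingular leaf, oriented from $\infty$ to a root. Every root is the endpoint of a leaf. The \emph{winding number} of an arc is the number of turns that its tangent makes relative to the foliation, computed on a representative that follows leaves near its ends. Winding numbers are locally constant in families of polynomials, and leaves have winding number zero.

Let $\psi$ be the winding number function of $f_0$, denoted $\psi_T$ in \cite{Sal24}. We use two facts \cite[Lemmas 2.5 and 2.8]{Sal24}.
\begin{enumerate}[(W1)]
\item If $\alpha,\beta$ are disjoint arcs to the same root, and $P$ is the lune to the right of $\alpha$, then $\psi(\beta)-\psi(\alpha)=\wt(P)$.
\item Two winding number functions that agree on a root marking are equal.
\end{enumerate}

Let $B_\kappa\le B_{n+p}$ be the group of planar braids that preserve weights. It acts on arcs, and the \emph{framed braid group} $B_\kappa[\psi]$ is the stabilizer of $\psi$.

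\subsection{Faces}
An arc is \emph{admissible} if its winding number is zero, and a system is admissible if all its arcs are. A system is \emph{level} if any two of its arcs to the same root have equal winding numbers. The \emph{faces} of a system are the components of its complement.

\begin{lemma}\label{lem:face}
Let $D$ be a face of a nonempty level system.
\begin{enumerate}
\item $D$ is the interior of a $2s$-gon whose corners lie alternately at $\infty$ and at distinct roots $y_1,\dots,y_s$.
\item The two sides at $y_i$ either bound a lune $P_i$ disjoint from $D$, or are a single arc. In the second case, let $\overline P_i$ denote that arc and put $P_i=\emptyset$. The sets $\overline P_i$ meet only at $\infty$, have union $S\setminus D$, and each has weight $-1$.
\item $\wt(D)=s-1$ and $c(D)\ge1$.
\item Draw $D$ with a root corner $y$ at the top, and number the corners at $\infty$ as $b_0,\dots,b_{s-1}$ from left to right. Let $a$ be the winding number of the sides at $y$. An arc $\alpha\subset D$ from $b_j$ to $y$ satisfies
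\[
\psi(\alpha)=a-j+\wt(\text{the part of $D$ to the left of $\alpha$}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The union of the arcs is a connected graph, so its faces are disks. The arcs to one root cut $S$ into pieces with one corner at that root each. This proves (1).

The boundary of $D$ consists of $s$ loops $\infty\to y_i\to\infty$, and $\overline P_i$ is the side of the $i$th loop away from $D$. By (W1), $\wt(P_i)=0$. Including $y_i$ gives $\wt(\overline P_i)=-1$. This proves (2), and hence $\wt(D)=s-1$.

If $s\ge2$, this weight is positive. If $s=1$, it is zero, and $D$ contains a marked point because distinct arcs are not isotopic. In either case $D$ contains a critical point.

Finally, the lune between the left side of $D$ and $\alpha$ consists of the part of $D$ to the left of $\alpha$ together with $j$ of the sets $\overline P_i$. So (4) follows from (W1).
\end{proof}

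\section{Admissible root markings}\label{sec:arm}

\subsection{The complex of admissible root markings}

For a root $y$, let $A(y)$ be the simplicial complex whose simplices are the nonempty systems of arcs to $y$. Let $A_0(y)$ be the full subcomplex on the admissible arcs.

\begin{definition}
For a set $T$ of roots, $X_T$ is the subcomplex of $\prod_{y\in T}A_0(y)$ consisting of the cells $\prod_y\sigma_y$ for which $\bigcup_y\sigma_y$ is a system. We identify a cell with this system. In particular, $X_\emptyset$ is a point. When $T$ is the set of all roots, we write $X=X_T$.
\end{definition}

The vertices of $X$ are the admissible root markings, and its $1$-skeleton is the graph $\mathbf M_\kappa$ of \cite{Sal24}. By Euler's formula, a cell $\sigma$ of $X$ cuts $S$ into $|\sigma|-n+1$ faces. Its dimension is $|\sigma|-n$, so Lemma \ref{lem:face}(3) gives $\dim X\le p-1$. This section proves the following.

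\begin{theorem}\label{thm:conn}
Every $X_T$ is $(p-2)$-connected.
\end{theorem}

Write $\nu(Y)\ge d$ if the complex $Y$ is $(d-1)$-connected. Thus $\nu(Y)\ge-1$ always, and $\nu(Y)\ge0$ means that $Y$ is nonempty. Likewise write $\nu(Y,Y')\ge d$ if the CW pair $(Y,Y')$ is $(d-1)$-connected. Equivalently, up to homotopy $Y$ is obtained from $Y'$ by attaching cells of dimension at least $d$. Such a bound is preserved by pushouts and by successive attachments. We also use the following standard facts.
\begin{enumerate}[(N1)]
\item $\nu(Y*Z)\ge\nu(Y)+\nu(Z)+1$.
\item If $\tau$ is a simplex with $i$ vertices, then $\nu(\tau*\Lambda,\partial\tau*\Lambda)\ge i+\nu(\Lambda)$.
\item $\nu(Y\times Z,\,Y'\times Z\cup Y\times Z')\ge\nu(Y,Y')+\nu(Z,Z')$.
\item $\nu(Y)\ge\min\{\nu(Y'),\nu(Y,Y')\}$ and $\nu(Y')\ge\min\{\nu(Y),\nu(Y,Y')-1\}$.
\end{enumerate}

Consider a disk with finitely many interior marked points, $q$ of which are selected, and with a basepoint on the boundary. A \emph{tether} is an isotopy class of embedded paths from the basepoint to a selected point, avoiding the other marked points. The simplices of the \emph{tether complex} are the sets of tethers to distinct points that are disjoint away from the basepoint.

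\begin{theorem}[Hatcher--Wahl {\cite[Proposition 7.2]{HW}}]\label{thm:HW}
The tether complex is $(q-2)$-connected.
\end{theorem}

In applying \cite{HW}, the unselected points are treated as boundary components.

\subsection{Arcs in a weighted disk}

The next definition abstracts Lemma \ref{lem:face}(4).

\begin{definition}
A \emph{weighted disk} $D$ is a closed disk with the following data:
\begin{itemize}
\item a boundary point $y$ at the top, and boundary points $b_0,\dots,b_g$ from left to right along the bottom, where $g\ge0$;
\item finitely many interior marked points, each of weight $-1$ or of positive integer weight;
\item an integer $a$.
\end{itemize}
An \emph{arc} of $D$ is an isotopy class of embedded paths from some $b_j$ to $y$ that avoid the marked points. Its \emph{height} is
\[
h(\alpha)=a-j+(\text{total weight to the left of }\alpha).
\]
The \emph{left side} is the boundary arc from $b_0$ to $y$, which has height $a$. The \emph{right side} is the boundary arc from $b_g$ to $y$, whose height we call $t$. Let $c=c(D)$ be the number of positive points. The \emph{size} of $D$ is $g$ plus the number of interior marked points.
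\end{definition}

The two sides are isotopic exactly when the size is zero. Any other arc $\alpha$ cuts $D$ into a left piece $D^L_\alpha$ and a right piece $D^R_\alpha$. These are weighted disks of smaller size, and we give them the heights inherited from $D$.

Fix a nonempty interval of integers $I=[u,v]$. Let $L(D)=L_I(D)$ be the simplicial complex of sets of disjoint arcs with heights in $I$, where the two sides are excluded. Define $L^+(D)$ in the same way, but exclude only the left side. Put
\[
\ell(a)=\begin{cases}\max\{1,u-a\}&a\le v,\\0&a>v,\end{cases}
\qquad
r(t)=\begin{cases}\max\{1,t-v\}&t\ge u,\\0&t<u.\end{cases}
\]
Both functions equal $1$ on $I$.

\begin{proposition}\label{prop:disk}
Every weighted disk satisfies
\begin{align}
\nu(L(D))&\ge c-\ell(a)-r(t),\label{eq:L}\\
\nu(L^+(D))&\ge c-\ell(a)-\max\{0,t-v\}.\label{eq:Lplus}
\end{align}
\end{proposition}

\begin{proof}
We first check that \eqref{eq:L} for $D$ implies \eqref{eq:Lplus} for $D$. If $t\notin I$, the two statements are the same. If $t\in I$ and the size is positive, then $L^+(D)$ is a cone on the right side. If $t\in I$ and the size is zero, then the bound in \eqref{eq:Lplus} is $-1$.

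We prove \eqref{eq:L} by induction on the size. In size zero, $c=0$ and $a=t$. Since $\ell(a)+r(a)\ge1$, there is nothing to prove. Now suppose the size is positive, and abbreviate $\ell=\ell(a)$ and $L=L(D)$.

The first two cases below share a construction. Select either all the positive points or all the negative points, and let $q$ be their number. Let $\Theta$ be the tether complex with basepoint in the middle of the right side. Let $J$ be the complex whose simplices are the disjoint unions of a simplex of $L$ and a simplex of $\Theta$, either of which may be empty. We build $J$ in two ways.

First start from $L$, and add the simplices $\tau$ of $\Theta$ in order of increasing dimension. Cutting along $\tau$ absorbs its endpoints into the right side and leaves a smaller weighted disk $D_\tau$. The new right side differs from the old one. Hence the arcs of $L$ disjoint from $\tau$ span $L^+(D_\tau)$. By (N2),
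\begin{equation}\label{eq:JL}
\nu(J,L)\ge\min_\tau\big(|\tau|+\nu(L^+(D_\tau))\big).
\end{equation}

Next start from $\Theta$, and add the vertices $\alpha$ of $L$ in order of increasing size of $D_\alpha^L$. Arcs for which this size is equal are not adjacent. When $\alpha$ is added, its link is the join of $L(D^L_\alpha)$ with the tether complex of $D^R_\alpha$. Since $h(\alpha)\in I$, induction gives $\nu(L(D^L_\alpha))\ge c(D_\alpha^L)-\ell-1$. Let $q_\alpha$ be the number of selected points in $D_\alpha^R$. By Theorem \ref{thm:HW}, (N1) and (N2),
\begin{equation}\label{eq:JT}
\nu(\Theta)\ge q-1,\qquad \nu(J,\Theta)\ge\min_\alpha\big(c(D^L_\alpha)+q_\alpha\big)-\ell.
\end{equation}

\emph{Case 1: $t\ge u$.} Here $r(t)\ge1$. Select the positive points. Then \eqref{eq:JT} reads $\nu(\Theta)\ge c-1$ and $\nu(J,\Theta)\ge c-\ell$. Hence $\nu(J)\ge c-\ell-r(t)$.

The disk $D_\tau$ has $c-|\tau|$ positive points. Its right side has height $t'\le t-1$, so $\max\{0,t'-v\}\le r(t)-1$. By \eqref{eq:JL} and induction, $\nu(J,L)\ge c-\ell-r(t)+1$. Now (N4) gives \eqref{eq:L}.

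\emph{Case 2: $t<u$ and $g=0$.} Here $r(t)=0$. Select the negative points. The total positive weight is at least $c$, so $t\ge a+c-q$. Since $\ell\ge u-a$,
\[
q\ge c+a-t\ge c+1-(u-a)\ge c+1-\ell.
\]
The same count in $D^R_\alpha$ gives $q_\alpha\ge c(D^R_\alpha)+h(\alpha)-t\ge c(D^R_\alpha)+1$. So \eqref{eq:JT} gives $\nu(J)\ge c-\ell$.

The disk $D_\tau$ has $c$ positive points. Its right side has height $t+|\tau|\le v+|\tau|-1$. By \eqref{eq:JL} and induction, $\nu(J,L)\ge c-\ell+1$. Again (N4) gives \eqref{eq:L}.

\emph{Case 3: $t<u$ and $g\ge1$.} Again $r(t)=0$. Let $D^\flat$ be the smaller disk obtained by forgetting $b_g$. Its right side starts at $b_{g-1}$ and has height $t+1\le v$. The arcs of $L$ that do not start at $b_g$ span $L^+(D^\flat)$, and $\nu(L^+(D^\flat))\ge c-\ell$ by induction.

Add the remaining arcs $\alpha$ in order of \emph{decreasing} size of $D^L_\alpha$. When $\alpha$ is added, its link is
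\[
L^+\big((D^L_\alpha)^\flat\big)*L(D^R_\alpha).
\]
The right side of $(D^L_\alpha)^\flat$ has height $h(\alpha)+1\le v+1$, so the first factor has $\nu\ge c(D_\alpha^L)-\ell-1$. The sides of $D^R_\alpha$ have heights $h(\alpha)\in I$ and $t<u$, so the second factor has $\nu\ge c(D^R_\alpha)-1$. By (N1) and (N2), $\nu(L,L^+(D^\flat))\ge c-\ell$. Now (N4) gives \eqref{eq:L}.
\end{proof}

By Lemma \ref{lem:face}, a face $D$ of a level system, with a chosen root corner, is a weighted disk with $a=t$ and $h=\psi$. We will need two special cases of \eqref{eq:L} for such faces:
\begin{align}
\nu(L_I(D))&\ge c(D)-1&&\text{if $a=u-1$ or $a=v+1$},\label{eq:adjacent}\\
\nu(L_I(D))&\ge c(D)-2&&\text{if $I=\{a\}$}.\label{eq:same}
\end{align}

\subsection{Arcs to a single root}

Let $\sigma$ be an admissible system, possibly empty, and let $y$ be a root lying in a face $D$ of $\sigma$. Write $A(D,y)\subset A(y)$ and $A_0(D,y)\subset A_0(y)$ for the full subcomplexes on the arcs contained in $D$.

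\begin{lemma}\label{lem:flow}
$A(D,y)$ is contractible.
\end{lemma}

\begin{proof}
This is Hatcher's surgery argument \cite{Hat91}. Fix a vertex $\gamma$ and a finite subcomplex $K$. Suppose that some vertex of $K$ crosses $\gamma$. Choose $\alpha\in K$ having the crossing nearest to the initial end of $\gamma$. Let $\alpha'$ follow $\gamma$ up to this crossing and then follow $\alpha$ to $y$.

The arc $\alpha'$ lies in $D$ and crosses $\gamma$ fewer times than $\alpha$ does. It can be made disjoint from $\alpha$ and from every vertex of $K$ disjoint from $\alpha$. So replacing $\alpha$ by $\alpha'$ gives a simplicial map homotopic to the inclusion of $K$. After finitely many such steps, $K$ is carried into the star of $\gamma$.
\end{proof}

\begin{proposition}\label{prop:oneroot}
$\nu(A_0(D,y))\ge c(D)-1$.
\end{proposition}

\begin{proof}
For an interval $I\ni0$, let $A_I\subset A(D,y)$ be the full subcomplex on the arcs with winding number in $I$. Let $a\notin I$ be an integer adjacent to $I$. Build $A_{I\cup\{a\}}$ from $A_I$ by adding, in order of increasing dimension, the simplices $\tau$ all of whose arcs have winding number $a$.

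The system $\sigma\cup\tau$ is level. It cuts $D$ into $i=|\tau|$ faces $D_1,\dots,D_i$, each with a corner at $y$. The arcs of $A_I$ disjoint from $\tau$ span $\Lambda=L_I(D_1)*\dots*L_I(D_i)$. By \eqref{eq:adjacent} and (N1),
\[
\nu(\Lambda)\ge\sum_m(c(D_m)-1)+(i-1)=c(D)-1.
\]
So $\nu(A_{I\cup\{a\}},A_I)\ge c(D)$ by (N2). Exhausting $\Z$ by intervals, we obtain $\nu(A(D,y),A_0(D,y))\ge c(D)$. The result follows from Lemma \ref{lem:flow} and (N4).
\end{proof}

\subsection{Connectivity of the complex of admissible root markings}

Over a cell of $X_T$, the fiber of the projection $X_{T\cup\{y\}}\to X_T$ is $A_0(D,y)$, where $D$ is the face containing $y$. Proposition \ref{prop:oneroot} counts only the critical points in $D$. We now show that the base $X_T$ accounts for all the others.

A \emph{region} is a pair $(\Omega,y)$ of one of two kinds. Either $\Omega=S$ and $y$ is any root, or $\Omega$ is a lune bounded by two admissible arcs to $y$. Let $T$ be a set of roots in $\Omega$ with $y\notin T$. Let $X_T(\Omega)\subset X_T$ be the subcomplex of systems in $\Omega$.

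For a cell $\sigma$ of $X_T(\Omega)$, let $D_\sigma$ be the component of $\Omega\setminus\sigma$ that contains $y$ (first kind) or has a corner at $y$ (second kind). We call these components \emph{$y$-faces}. Removing arcs from $\sigma$ can only enlarge $D_\sigma$.

Suppose we are given a countable CW pair $(E,E')$ and a subcomplex $E(D)\subset E$ for each $y$-face $D$, increasing with $D$. Put $E'(D)=E(D)\cap E'$. Define subcomplexes of $X_T(\Omega)\times E$ by
\[
\cE=\bigcup_\sigma\sigma\times E(D_\sigma),\qquad \cE'=\bigcup_\sigma\sigma\times E'(D_\sigma).
\]

For a region of the second kind, with sides $\beta$ and $\beta'$, we define one more pair. Let $Z(\Omega)\subset X_{T\cup\{y\}}$ be the subcomplex of systems in $\overline\Omega$. Let $Z'(\Omega)$ be the subcomplex of those that omit at least one of $\beta,\beta'$.

\begin{proposition}\label{prop:spread}
Let $(\Omega,y)$ and $T$ be as above.
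\begin{enumerate}[(a)]
\item If $\nu(E(D),E'(D))\ge c(D)$ for every $y$-face $D$, then $\nu(\cE,\cE')\ge c(\Omega)$.
\item If the region is of the second kind, then $\nu(Z(\Omega),Z'(\Omega))\ge c(\Omega)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We induct on $|T|$, proving (a) and then (b).

(a) If $T=\emptyset$, the only $y$-face is $\Omega$ and there is nothing to prove. Otherwise, fix a $y$-face $D$. Let $Y_D\subset X_T(\Omega)$ be the subcomplex of cells with $D_\sigma\supset D$. Let $Y_D'$ be the subcomplex of cells with $D_\sigma\supsetneq D$.

Let $y_1,\dots,y_m$ be the corners of $D$ that lie in $T$. Let $\overline P_1,\dots,\overline P_m$ be the sets behind them, as in Lemma \ref{lem:face}(2). These sets cover $\Omega\setminus D$, so they contain $T$, and $\sum_i c(P_i)=c(\Omega)-c(D)$.

A cell lies in $Y_D$ exactly when each of its arcs lies in some $\overline P_i$. Such a cell has $D_\sigma=D$ exactly when it contains both sides of every $P_i$. Therefore
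\[
(Y_D,Y'_D)=\prod_{i=1}^m\big(Z(P_i),Z'(P_i)\big)
\]
as a product of pairs. The $i$th factor is formed with the set $T\cap P_i$, and is $(\text{point},\emptyset)$ when $\overline P_i$ is a single arc. Each set $T\cap P_i$ is smaller than $T$, since it omits $y_i$. By induction and (N3),
\begin{equation}\label{eq:YD}
\nu(Y_D,Y'_D)\ge c(\Omega)-c(D).
\end{equation}

If $\sigma$ is a cell of $Y'_D$, then it omits a side of some nonempty $P_i$. So $D_\sigma$ contains, besides $D$, a second face of the admissible system $\sigma\cup\partial D$. By Lemma \ref{lem:face}(3), $c(D_\sigma)>c(D)$.

Now let $\cE_j$ be the union of $\cE'$ and all the $\sigma\times E(D_\sigma)$ with $c(D_\sigma)\ge j$. Then $\cE_0=\cE$, and $\cE_j=\cE'$ for $j>p$. By the previous paragraph, $\cE_j$ is obtained from $\cE_{j+1}$ by attaching, for each $y$-face $D$ with $c(D)=j$, the complex $Y_D\times E(D)$ along
\[
Y'_D\times E(D)\ \cup\ Y_D\times E'(D).
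\]
Different faces $D$ contribute disjoint sets of new cells. By \eqref{eq:YD} and (N3), $\nu(\cE_j,\cE_{j+1})\ge c(\Omega)$. This proves (a).

(b) Let $E$ be the complex of admissible arcs to $y$ in $\overline\Omega$. Let $E'$ be the subcomplex of simplices that omit $\beta$ or $\beta'$. Let $E(D)$ be the full subcomplex on the arcs in $\overline D$. Then $(\cE,\cE')=(Z(\Omega),Z'(\Omega))$.

Regard $D$ as a weighted disk with top corner $y$, and let $e$ be the edge $\{\beta,\beta'\}$. Then
\[
E(D)=e*L_{\{0\}}(D),\qquad E'(D)=\partial e*L_{\{0\}}(D).
\]
By \eqref{eq:same} and (N2), $\nu(E(D),E'(D))\ge2+(c(D)-2)=c(D)$. So (a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conn}]
The point $X_\emptyset$ is contractible. Suppose that $\nu(X_T)\ge p-1$, and let $y\notin T$. We apply Proposition \ref{prop:spread}(a) to the region $(S,y)$.

Take $E'=A_0(y)$, let $E$ be the cone on $E'$, and let $E(D)$ be the cone on $A_0(D,y)$. Proposition \ref{prop:oneroot} gives $\nu(E(D),E'(D))\ge c(D)$. Hence $\nu(\cE,\cE')\ge p$. Here $\cE'=X_{T\cup\{y\}}$, and $\cE$ deformation retracts onto $X_T\times\{\text{cone point}\}$. By (N4), $\nu(X_{T\cup\{y\}})\ge p-1$.
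\end{proof}

\section{Logarithmic derivatives and the marked stratum}\label{sec:log}

\subsection{Marked polynomials}
Let $C$ be the space of configurations in $\C$ of $n$ points of weight $-1$ and $p$ points of weights $k_1,\dots,k_p$, where points of equal weight are not distinguished. Then $\pi_1(C)=B_\kappa$. Let $\cT$ be the Teichm\"uller space of the marked sphere $S$. The universal cover $\widetilde C$ is a principal bundle over $\cT$. Its structure group is the universal cover of the affine group of $\C$, which is contractible.

A polynomial in the stratum is determined by its critical points and its constant term. The only conditions are that the critical points be distinct and the critical values nonzero. So $\Poly_n(\C)[\kappa]$ is a connected complex manifold of dimension $p+1$. It embeds in $C$ as an affine-invariant submanifold.

A point of $\widetilde C$ over a polynomial $f$ gives a marking by $S$, and we use it to pull back the winding number function of $f$. Let $\cP\subset\widetilde C$ be the set of points over the stratum at which this pullback is $\psi$.

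Winding numbers are locally constant and the stratum is connected, so $\cP\to\Poly_n(\C)[\kappa]$ is a covering. The group $B_\kappa[\psi]$ acts simply transitively on its fibers, and its monodromy is $\rho$. Thus $\rho$ takes values in $B_\kappa[\psi]$. If $\cP$ is connected, then $\rho$ is onto $B_\kappa[\psi]$ and $\cP$ is the cover corresponding to $\ker\rho$.

Let $\cT_\psi\subset\cT$ be the image of $\cP$. It is a complex manifold of dimension $p-1$, and $\cP\to\cT_\psi$ is a homotopy equivalence.

\subsection{Cutting along leaves}
For a cell $\sigma$ of $X$, let $U_\sigma\subset\cT_\psi$ be the set of marked polynomials for which every arc of $\sigma$ is represented by a leaf.

\begin{proposition}\label{prop:U}
$U_\sigma$ is open and contractible.
\end{proposition}

\begin{proof}
We parametrize $U_\sigma$ by one polynomial for each face and one gluing parameter for each arc.

\emph{Faces.} Let $D$ be a face of $\sigma$ with $2s$ sides. It contains no roots, so by Lemma \ref{lem:face}(3) its critical points have total multiplicity $s-1$. Choose one of them and call it $w_D$.

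Let $H_D$ be the space of marked polynomials $\phi$ of degree $s$ with $\phi(w_D)=0$, up to affine changes of variable. Here a marking is an isotopy class of orientation-preserving homeomorphisms from the polygon $D$ to the plane compactified by a circle. It must take critical points to critical points of the same multiplicity. It must take the corners at $\infty$ to the $s$ directions in which $\phi\to+\infty$, and the root corners to the $s$ directions in which $\phi\to-\infty$.

We can normalize uniquely so that $\phi'$ is monic, $w_D$ is at the origin, and a chosen corner at $\infty$ is the positive real direction. This identifies $H_D$ with the universal cover of the space of ordered configurations of $c(D)$ points in $\C$ with the first point at the origin. So $H_D$ is a contractible manifold of complex dimension $c(D)-1$. Positive real numbers act on it by $\phi\mapsto t\phi$.

Fix a side of $D$, and consider the nonsingular curves $\im\phi=\text{const}$ isotopic to that side. Each of them cuts off a region without critical points, which $\phi$ maps homeomorphically to a half-plane. So together they sweep out a region mapped homeomorphically to a half-plane $\{\im\phi>m\}$ or $\{\im\phi<m\}$. The number $m$ is the imaginary part of a critical value. It is therefore locally bounded on $H_D$, and it scales linearly with $\phi$.

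\emph{Arcs.} An arc $e\in\sigma$ is a side of two faces $D^-$ and $D^+$, which may coincide. We name them so that the associated half-planes are
\[
\{\im\phi_{D^-}>m_e^-\}\qquad\text{and}\qquad\{\im\phi_{D^+}<m_e^+\}.
\]
Given $\zeta_e\in\C$, identify coordinates by $\phi_{D^-}=\phi_{D^+}+\zeta_e$. The two half-planes then overlap in a strip exactly when
\[
\delta_e:=\im\zeta_e+m_e^+-m_e^-
\]
is positive.

Let $\mathbb A\subset\C^\sigma$ be the affine space on which, for every root, the sum of the $\zeta_e$ over the arcs to that root is $2\pi i$. Put
\[
W=\mathbb A\times\prod_DH_D,\qquad V=\{x\in W:\delta_e(x)>0\text{ for all }e\}.
\]
The set $V$ is open, because a nonsingular curve $\im\phi=\text{const}$ persists under small perturbations of $\phi$. There are $|\sigma|-n+1$ faces, so $W$ is a contractible manifold of complex dimension
\[
(|\sigma|-n)+p-(|\sigma|-n+1)=p-1.
\]

\emph{Gluing.} Given a point of $V$, choose a horizontal line in each overlap strip. Cut the planes along the corresponding curves, discard the half-planes that are cut off, and glue by the translations $\zeta_e$. The forms $d\phi_D$ assemble to a differential on the complement in $S$ of the roots and $\infty$. The result does not depend on the chosen lines.

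Each corner of each piece is a half-infinite horizontal strip. Around a root or $\infty$, these strips form a half-infinite cylinder, that is, a neighborhood of a simple pole. The period around each root is $2\pi i$, so the differential is $df/f$ for a polynomial $f$ in the stratum. The arcs of $\sigma$ are leaves of $f$. Since $\sigma$ contains an admissible root marking, (W2) shows that the winding number function of $f$ is $\psi$. We have defined a map $V\to U_\sigma$.

Conversely, given $f\in U_\sigma$, cut along leaves representing $\sigma$. On each face put $\phi_D=\log(f/f(w_D))$, and attach a half-plane along each side. Then $\phi_D$ extends to a proper holomorphic map of degree $s$ from a simply connected surface to $\C$, and so it is a polynomial. The numbers $\zeta_e$ are the jumps of these functions across the cuts. Isotopic leaves bound a strip without marked points, so the choice of leaves does not matter. The two constructions are mutually inverse.

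Nearby points of $V$ give surfaces related by marking-preserving quasiconformal maps of dilatation close to $1$. So $V\to\cT_\psi$ is a continuous injection between manifolds of equal dimension. By invariance of domain, $U_\sigma$ is open and homeomorphic to $V$.

\emph{Contractibility.} Choose $\zeta^0\in\mathbb A$ with all $\im\zeta^0_e>0$, for example by dividing $2\pi i$ equally among the arcs to each root. For $0<t\le1$, define $\Phi_t:W\to W$ by
\[
\Phi_t(\zeta,(\phi_D))=(t\zeta+(1-t)\zeta^0,(t\phi_D)).
\]
Then $\delta_e\circ\Phi_t=t\delta_e+(1-t)\im\zeta_e^0$. So $\Phi_t$ preserves $V$, and it carries any given compact subset of $W$ into $V$ when $t$ is small. A sphere in $V$ bounds a ball in $W$, and applying $\Phi_t$ shows that it is null-homotopic in $V$. Thus $V$ is a nonempty, weakly contractible manifold, and hence contractible.
\end{proof}

\begin{theorem}\label{thm:model}
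$\cP$ is homotopy equivalent to $X$.
\end{theorem}

\begin{proof}
Choosing one leaf to each root gives an admissible root marking. So the sets $U_M$, as $M$ ranges over the vertices of $X$, cover $\cT_\psi$. Distinct leaves are disjoint. Hence $U_{M_1}\cap\dots\cap U_{M_j}$ equals $U_\sigma$ if $\sigma=M_1\cup\dots\cup M_j$ is a system, and is empty otherwise.

The open stars of the vertices cover $X$ with the same pattern of intersections. A nonempty intersection is the open star of the cell $\sigma$, which is contractible. By Proposition \ref{prop:U} and the nerve theorem \cite[Corollary 4G.3]{HatAT}, $\cT_\psi$ and $X$ are homotopy equivalent to the same nerve.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Homology of the framed braid group}
Let $PB_{n+p}$ be the pure braid group. The subgroup $K=B_\kappa[\psi]\cap PB_{n+p}$ has finite index in $B_\kappa[\psi]$. By \cite[Lemma 2.11]{Sal24}, $K$ is the kernel of the homomorphism
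\[
\Delta_\psi:PB_{n+p}\to\Z^n
\]
whose $i$th coordinate is the change in winding number of an arc to $z_i$.

\begin{proposition}\label{prop:infinite}
$H_q(K;\C)$ is infinite-dimensional for some $q\le n-1$. Hence $B_\kappa[\psi]$ is not of type $FP_{n-1}$.
\end{proposition}

\begin{proof}
Let $Y$ be the space of ordered configurations $(z_1,\dots,z_n,w_1,\dots,w_p)$ in $\C$. It is a $K(PB_{n+p},1)$. Define $R:Y\to(\C^*)^n$ by
\[
R_i=\frac{\prod_j(z_i-w_j)^{k_j}}{\prod_{l\ne i}(z_i-z_l)}.
\]
The standard generators of $PB_{n+p}$ are twists about curves enclosing two points. If these are $z_i$ and $x$, then $R_i$ winds $\wt(x)$ times. By (W1), the winding number of an arc to $z_i$ changes by the same amount, up to a fixed sign. If $z_i$ is not enclosed, both quantities vanish. So $R_*=\pm\Delta_\psi$.

The $R_i$ are the residues of $\prod_j(x-w_j)^{k_j}\,dx/\prod_l(x-z_l)$, so $\sum_iR_i=1$. The fiber of $R$ over $(1/n,\dots,1/n)$ is the stratum with its roots and critical points labeled, which has dimension $p+1$. Since $\dim Y=n+p$, the map $R$ dominates the hyperplane $\sum_iR_i=1$.

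Let $Y_d$ be a component of the finite cover of $Y$ obtained by adjoining $d$th roots of all the $R_i$. Then $Y_d$ dominates the Fermat hypersurface of degree $d$ in $\mathbb{CP}^n$, which has $\binom{d-1}{n}$ independent holomorphic $(n-1)$-forms. These pull back to independent holomorphic forms on a smooth projective compactification of $Y_d$ with normal crossings boundary. Such forms inject into $H^{n-1}(Y_d;\C)$, by the degeneration of the logarithmic Hodge--de Rham spectral sequence \cite[Corollaire 3.2.13]{Del}. So $b_{n-1}(Y_d)\to\infty$ as $d\to\infty$.

On the other hand, $Y_d$ is aspherical, and $\pi_1(Y_d)$ contains $K$ as a normal subgroup whose quotient is a subgroup of $\Z^n$. The Lyndon--Hochschild--Serre spectral sequence gives
\[
b_{n-1}(Y_d)\le2^n\sum_{q\le n-1}\dim H_q(K;\C).
\]
The right side does not depend on $d$, so it is infinite.
\end{proof}

\subsection{The homotopy type of the cover}

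\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorems \ref{thm:conn} and \ref{thm:model}, $\cP$ is homotopy equivalent to the $(p-2)$-connected complex $X$, which has dimension at most $p-1$. Since $p\ge2$, the space $\cP$ is connected. It is therefore the cover corresponding to $\ker\rho$, with deck group $B_\kappa[\psi]$. It is homotopy equivalent to a wedge of $(p-1)$-spheres, and it remains to show that there are infinitely many.

The stratum is a quasiprojective variety, so it has the homotopy type of a finite complex. If $\cP$ were contractible, then $B_\kappa[\psi]$ would have a finite classifying space, contrary to Proposition \ref{prop:infinite}. So $X$ carries a nonzero cellular $(p-1)$-cycle $\xi$.

Let $G$ be the image of $K$ in the pure mapping class group of $S$. It acts on $X$. It is infinite, because it contains the commutator subgroup of that mapping class group. Each face of a $(p-1)$-cell contains exactly one critical point. So an element of $G$ that preserves such a cell preserves each face and each of its corners, and is trivial by the Alexander trick.

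Thus $G$ acts freely on the $(p-1)$-cells, and infinitely many translates of $\xi$ have pairwise disjoint supports. There are no $p$-cells, so $H_{p-1}(X)$ has infinite rank.

Statements (1)--(3) follow, since $\pi_1(\cP)=\ker\rho$ and $\pi_j(\cP)=\pi_j(\Poly_n(\C)[\kappa])$ for $j\ge2$.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary \ref{cor:finite}]
By Theorem \ref{thm:main}, $B_\kappa[\psi]$ is the deck group of a $(p-2)$-connected regular cover of a finite complex. So it is of type $F_{p-1}$. It is not of type $FP_{n-1}$ by Proposition \ref{prop:infinite}. If all critical points are simple, then $p=n-1$.
\end{proof}

\begin{remark}\label{rem:isores}
Let $\mathcal H$ be the stratum of differentials on $\mathbb{CP}^1$ with $n+1$ labeled simple poles and labeled zeros of orders $k_1,\dots,k_p$, where $p\ge3$. A residue vector is \emph{nonresonant} if no nonempty proper subset of the residues sums to zero. The nonresonant vectors form a connected set, over which the residue map is a locally trivial fibration \cite{CMST}.

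The vector $(1,\dots,1,-n)$ is nonresonant. For a suitable choice of basepoint and labeling, any given component of its fiber is $\cT_\psi/G$, and $\cT_\psi$ is simply connected by Theorem \ref{thm:main}. So the fundamental group of the component injects into the pure mapping class group, by a map that factors through $\pi_1(\mathcal H)$. It follows that every component of every nonresonant isoresidual fiber is $\pi_1$-injective in $\mathcal H$, and that its universal cover is homotopy equivalent to an infinite wedge of $(p-1)$-spheres.
\end{remark}

\end{document}
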